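\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}
\numberwithin{equation}{section}
\newtheorem{mainThm}{Theorem}
\renewcommand{\themainThm}{\Alph{mainThm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\theoremstyle{definition}
\newtheorem{de}[prop]{Definition}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Fb}{\overline{\mathbf{F}}_\ell}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
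\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\diag}{diag}

\title[Shafarevich--Tate groups over anticyclotomic towers]{On the vanishing of Shafarevich--Tate groups over anticyclotomic $\Z_p$-towers for a density one set of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E/\Q$ be an elliptic curve without complex multiplication, $p$ an odd prime of good reduction, and $K$ an imaginary quadratic field satisfying the Heegner hypothesis. We study the Shafarevich--Tate groups of $E$ along the anticyclotomic $\Z_p$-extension of $K$ at all primes $\ell$ simultaneously. With $O(X^{1/2})$ exceptions $\ell\le X$, their $\ell$-primary parts are constant from a fixed layer onwards, and the growth of the $\ell^\infty$-Selmer groups comes entirely from Heegner points. If the analytic rank is minimal in each layer, these $\ell$-primary parts vanish in the whole tower. No primitivity hypothesis is made. This is an elliptic analogue of Horie's theorem on class groups. The main step is a version of the Cornut--Vatsal theorem modulo $\ell$ in which the conductor is bounded by a power of $\ell$.
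\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting and notation}
Throughout, $E/\Q$ is an elliptic curve of conductor $N$ without complex multiplication, $f=\sum a_\nu q^\nu$ is its newform, and $\pi\colon X_0(N)\to E$ is a modular parametrization with $\pi(\infty)=0$. Let $p\nmid 2N$ be a prime, and let $K$ be an imaginary quadratic field of discriminant $d_K$ such that
\begin{equation}\tag{Heeg.}\label{heeg}
\text{every prime factor of $N$ splits in $K$.}
\end{equation}
The prime $p$ may be ordinary or supersingular, may decompose in $K$ in any way, and may divide the class number $h_K$.

Let $K_\infty=\bigcup K_n$ be the anticyclotomic $\Z_p$-extension of $K$, with $G_n=\Gal(K_n/K)$ of order $p^n$. Let $H_m$ be the ring class field of conductor $p^m$, and let $m(n)$ be the least $m$ with $K_n\subseteq H_m$. We write $y_n\in E(K_n)$ for the trace of the Heegner point of conductor $p^{m(n)}$. For a faithful character $\chi$ of $G_n$ with values in a field $k$, we put
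\[
y_\chi=\sum_{\sigma\in G_n}\sigma y_n\otimes\chi(\sigma)^{-1}\in E(K_n)\otimes k .
\]
Let $n_0\ge0$ be the least integer such that $y_\chi\neq0$ for all $n>n_0$ and all faithful $\chi\colon G_n\to\C^\times$. It exists by the work of Cornut and Vatsal, and also by Theorem~\ref{thm:B} below. For a prime $\ell\ne p$ we set
\[
s(\ell)=\ord_p(\ell^{p-1}-1).
\]
Implied constants depend only on $E,\pi,K$ and $p$. A prime is called \emph{large} if it exceeds such a constant.

\subsection{Background}
Kolyvagin proved that $\Sha(E/K)[\ell^\infty]=0$ when $\ell$ is large and $y_0\notin\ell E(K)$; see \cite{Gro91}. For $\ell=p$, Matar--Nekov\'a\v{r} \cite{MN19} propagated this vanishing to every layer $K_n$ in the ordinary case, and Matar \cite{Mat21} did so in the supersingular case. Lei--Mastella--Zhao \cite{LMZ24} treated both cases at once, for modular forms of any even weight, and Mastella--Matar--Zerman \cite{MMZ26} considered abelian varieties of $\GL_2$-type. Over the tower, all of these results concern the $p$-primary part, and all of them assume that a Heegner class is primitive.

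Over $K$, Kolyvagin's theorem applies to almost all $\ell$ at once, because a point of infinite order is primitive at almost every prime. This reasoning fails over $K_\infty$. Each layer has its own finite set of imprimitive primes, and the union of these sets might contain every prime. For a \emph{fixed} $\ell$, the method of Cornut and Vatsal \cite{Cor02,Vat03} gives non-vanishing modulo $\ell$ in all sufficiently high layers; see also \cite{CH18,Bur20,BHKO24}. These proofs rest on Ratner's theorems, or on the Zariski density theorem of Hida \cite{Hid04}. They do not bound the layer at which non-vanishing begins, so they produce no prime $\ell\ne p$ that is good for the entire tower.

The corresponding questions for class groups of cyclotomic $\Z_p$-extensions are classical. Washington \cite{Was78} showed that the $\ell$-part is bounded for each $\ell\ne p$. Horie \cite{Hor05} showed that it is trivial at infinite level for a set of primes $\ell$ of density one. Our aim is to prove the counterpart of Horie's theorem for $E$.

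\subsection{Main result}

\begin{mainThm}\label{thm:A}
There is a set of primes $\cE$ such that
\begin{enumerate}
\item[(i)] $\#\{\ell\in\cE:\ell\le X\}\ll X^{1/2}$;
\item[(ii)] $\log\ell\ll s(\ell)\,p^{s(\ell)}$ for all $\ell\in\cE\setminus\{p\}$;
\end{enumerate}
and such that, for every prime $\ell\notin\cE$ and every $n\ge n_0$:
\begin{enumerate}
\item the restriction map $\Sha(E/K_{n_0})[\ell^\infty]\to\Sha(E/K_n)[\ell^\infty]$ is an isomorphism;
\item $\Sel_{\ell^\infty}(E/K_n)\simeq\Sel_{\ell^\infty}(E/K_{n_0})\oplus(\Q_\ell/\Z_\ell)^{p^n-p^{n_0}}$;
\item the $\Z_\ell[G_n]$-module $E(K_n)\otimes\Z_\ell$ is generated by $E(K_{n_0})$ and the points $y_i$ with $n_0<i\le n$.
\end{enumerate}
\end{mainThm}

By (ii), the set $\cE$ contains only finitely many primes with a given value of $s(\ell)$. For instance, it contains only finitely many primitive roots modulo $p^2$.

\begin{cor}\label{cor:main}
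Suppose that $L'(E/K,\chi,1)\neq0$ for every finite order character $\chi$ of $\Gal(K_\infty/K)$. Then, outside a set of primes $\ell$ satisfying \textup{(i)} and \textup{(ii)}, we have
\[
\Sha(E/K_n)[\ell^\infty]=0\quad\text{and}\quad\Sel_{\ell^\infty}(E/K_n)\simeq(\Q_\ell/\Z_\ell)^{p^n}\qquad\text{for all }n\ge0,
\]
and the $\ell$-part of the Birch and Swinnerton-Dyer formula holds for $E$ over every $K_n$.
\end{cor}

Theorem~\ref{thm:A} is deduced from the following local primitivity statement.

\begin{mainThm}\label{thm:B}
There is a constant $C$ such that, for every prime $\ell>C$, every $n>C\log\ell$ and every faithful $\chi\colon G_n\to\Fb^\times$, the image of $y_\chi$ in $E(K_n\otimes\Q_\ell)\otimes\Fb$ is nonzero.
\end{mainThm}

\begin{rem}
By the Gross--Zagier formula \cite[Theorem 1.1]{CST14}, the hypothesis of Corollary~\ref{cor:main} says that $n_0=0$ and that $y_0$ has infinite order. It can be verified over $K$. By \cite[Theorem 0.22]{MN19} and the norm relations, it holds if $E[p]$ is irreducible, $y_0\notin pE(K)$, and $p$ divides neither $a_p(a_p-1)\bigl(a_p-(\frac{d_K}{p})\bigr)$ nor a Tamagawa number of $E$. In that situation the vanishing theorem of Matar--Nekov\'a\v{r} therefore extends from the single prime $p$ to a set of primes of density one.
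\end{rem}

\begin{rem}
We do not prove that $\cE$ can be taken finite; the analogous question for class groups is open as well. We also do not treat Heegner cycles of higher weight, since Lemma~\ref{lem:height} uses the Mordell--Weil lattice.
\end{rem}

\subsection{Strategy of proof}
Suppose that $y_\chi$ vanishes modulo $\ell$. A trace argument, used in \cite{Was78} and \cite{Vat03}, turns this into a relation among only $O(p^{s(\ell)})$ Heegner points (\S\ref{sec:heegner}). Cornut and Vatsal rule out such relations by reducing modulo an auxiliary prime. The unconditional Chebotarev theorem bounds that prime only exponentially in $\ell$, which is too weak for us. We reduce modulo $\ell^2$ instead.

If $\ell$ splits in $K$, the relation places a tuple of ordinary CM points on a hypersurface of degree $\ell^{O(1)}$. In \S\ref{sec:split} we bound its conductor by intersecting with Hecke translates. This follows Edixhoven--Richard \cite{ER18}, with an Iwahori level structure as in Klingler--Yafaev \cite{KY14}. If $\ell$ is inert, we obtain a linear relation among quaternionic forms along a unipotent orbit (\S\ref{sec:inert}). In \S\ref{sec:unipotent} we shorten such a relation one term at a time, combining Ratner's shearing \cite{Rat83} with the linearization of Dani--Margulis \cite{DM93}. Polynomially effective equidistribution in products of $\SL_2$ is the subject of \cite{LMY26}. We need a weaker statement, for lattices that vary with $\ell$, and we prove it directly.

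Theorem~\ref{thm:B} leaves only $O(\log X)$ layers for the primes $\ell\le X$. In \S\ref{sec:sha} we count the exceptions in those layers by a height argument in the spirit of Horie's, and conclude by Kolyvagin's descent.

\subsection{Obiter dictum}
The results of \S\ref{sec:unipotent} also apply when the root number is $+1$. Appendix~\ref{app} shows that, for a newform of any even weight, the anticyclotomic central values beyond a fixed layer are all $\ell$-adic units, with $O(X^{1/2})$ exceptions $\ell\le X$. For elliptic curves this gives the rank zero counterpart of Theorem~\ref{thm:A}.

\section{Review of Heegner points}\label{sec:heegner}

\subsection{Ring class fields}
Write $\cO_K=\Z[\theta]$ and $\cO_m=\Z+p^m\cO_K$, and fix an ideal $\fn$ with $\cO_K/\fn\simeq\Z/N\Z$. Finite ideles $t\in\widehat K^\times$, and ideals prime to $p$, act on the lattices $t'\cO_m$ through their local components. Put
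\[
x_m(t)=(\C/t\cO_m,\ \fn^{-1}t\cO_m/t\cO_m)\in X_0(N)(H_m).
\]
We normalize the reciprocity map so that $t$ sends $x_m(1)$ to $x_m(t)$. Then
\[
\cG=\Gal(H_\infty/K)=\widehat K^\times\Big/K^\times\widehat\Q^\times\prod_{q\ne p}\cO_{K,q}^\times .
\]
For $m\ge2$, the subgroup $Z_m=\Gal(H_\infty/H_m)=(1+p^m\cO_{K,p})/(1+p^m\Z_p)$ is isomorphic to $\Z_p$, and $Z_{m+1}=Z_m^p$. The torsion subgroup $\Delta$ of $\cG$ is finite, with fixed field $K_\infty$. Hence $m(n)-n$ is bounded. If $m=m(n)\ge3$, then $\Gal(H_m/K_n)=\Delta$ and $y_n=\sum_{\delta\in\Delta}\pi(x_m(\delta))$.

Let $D$ be the product of the primes $q\ne p$ dividing $d_K$, and let $\fd$ be the ideal of norm $D$. Choose uniformizers $\varpi_q$ of $K_q$, and put $\varpi_d=\prod_{q\mid d}\varpi_q$ for $d\mid D$. The $\varpi_d$ have distinct images in $\cG$, because $K\cap\Q_p=\Q$ inside $K_p$. These images form a subgroup $\Delta_0\subseteq\Delta$ killed by $2$. We fix ideles $\delta_1=1,\delta_2,\dots,\delta_r$ representing $\Delta/\Delta_0$, with $\delta_{i,p}\in\cO_{K,p}^\times$ and with almost all components equal to $1$.

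\begin{lem}\label{lem:liouville}
Let $i\ne j$. If the class of $\delta_i\delta_j^{-1}$ in $\Pic(\cO_m)$ contains an integral ideal $\mathfrak b$ of index $I$, then $m\ll1+\log I$. In particular, this bound holds if there is an isogeny $\C/\delta_i\cO_m\to\C/\delta_j\cO_m$ of degree $I$.
\end{lem}

\begin{proof}
Put $e=\#\Delta\ge2$, and suppose that $m\ge4$ and $I^e<p^{2m}/2$. The ideal $\mathfrak b^e$ is principal. Elements of $\cO_m\setminus\Z$ have norm at least $3p^{2m}/4$, so $\mathfrak b^e$ is generated by a rational integer. Thus $\mathfrak b\cO_K$ equals its conjugate. If $b$ is an idele generating $\mathfrak b$, the prime-to-$p$ part of $b$ therefore maps into $\Delta_0$.

Write $b_p=x+p^my$ with $x\in\Z_p$ and $y\in\cO_{K,p}$. Since $\ord_pI<m$, we have $\ord_px<m/2$, and $b_p$ maps into $Z_2$. Hence $\delta_i\delta_j^{-1}\in\Delta\cap\Delta_0Z_2=\Delta_0$, which is false. For the last assertion, an isogeny given by $\alpha\in K^\times$ yields the ideal $\alpha\delta_i\delta_j^{-1}\cO_m$.
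\end{proof}

Put $u(b)=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$. Let $a\ge1$ and $b\in p^{a-m}\Z_p$. In the basis $(p^m\theta,1)$ of $\cO_{m,p}$, multiplication by $1+bp^m\theta$ has matrix
\begin{equation}\label{eq:unip}
\begin{pmatrix}1+bp^m(\theta+\bar\theta)&b\\-bp^{2m}\theta\bar\theta&1\end{pmatrix}\in u(b)\bigl(1+p^aM_2(\Z_p)\bigr).
\end{equation}

\subsection{A short relation}
Let $\ell$ be a large prime and put $s=s(\ell)$, so that $s\ll\log\ell$.

\begin{lem}\label{lem:trace}
Let $M$ be an $\F_\ell[G_n]$-module, $y\in M$, and $\chi\colon G_n\to\Fb^\times$ a faithful character. If $\sum_{\sigma\in G_n}\sigma y\otimes\chi(\sigma)^{-1}$ vanishes in $M\otimes\Fb$, then so does the same sum taken over $G_n[p^s]$.
\end{lem}

\begin{proof}
The $p$-power roots of unity in $k=\F_\ell(\mu_p)$ form the group $\mu_{p^s}$. A root of unity $\xi$ of order $p^{s+j}$, $j\geq1$, has minimal polynomial $X^{p^j}-\xi^{p^j}$ over $k$, hence trace zero. Now apply the trace of the extension $k(\mu_{p^n})/k$, whose degree is prime to $\ell$.
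\end{proof}

Let $W=W(\Fb)$, with Frobenius automorphism $\Fr$, and fix an embedding of $\overline\Q$ into an algebraic closure of $W[1/\ell]$. Let $Y/\Z_\ell$ be the affine modular curve classifying $(A,C,P_1,P_2)$, where $C\subset A$ is cyclic of order $ND$ and $(P_1,P_2)$ is a basis of $A[p^{2s}]$. For $d\mid D$ and $j\in\Z/p^s\Z$, define $\rho_{d,j}\colon Y\to X_0(N)$ by
\[
\rho_{d,j}(A,C,P_1,P_2)=\bigl(A/\langle C[d],\,p^sP_1,\,jP_1+p^sP_2\rangle,\ \text{image of }C[N]\bigr).
\]
The CM points
\[
z_m(t)=\bigl(\C/t\cO_m,\ (\fn\fd)^{-1}t\cO_m/t\cO_m,\ p^{m-2s}t_p\theta,\ p^{-2s}t_p\bigr)
\]
are defined over abelian extensions of $K$ unramified outside $p$, so they lie in $Y(W)$.

Let $\omega$ be a N\'eron differential on $E$, and write $\pi^*\omega=c_\pi f\,dq/q$. Let $T$ be a parameter of the formal group of $E$ with $\omega=(1+O(T))\,dT$. The operator $\Fr^2-a_\ell\Fr+\ell$ kills $E(\Fb)$. We therefore obtain a homomorphism
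\[
\psi\colon E(W)\to E(W/\ell^2)\to\Fb,\qquad P\mapsto \ell^{-1}T\bigl((\Fr^2-a_\ell\Fr+\ell)P\bigr)\bmod\ell .
\]
Maps of this kind were applied to CM points by Buium--Poonen \cite{BP09}. For a primitive $p^s$-th root of unity $\zeta\in\Fb$, set
\[
\Phi_\zeta=\sum_{d,j}\zeta^j\,\psi\circ\pi\circ\rho_{d,j}\colon Y(W)\to\Fb,\qquad
\omega_\zeta=\sum_{d,j}\zeta^j(\pi\circ\rho_{d,j})^*\omega .
\]

\begin{prop}\label{prop:relation}
Suppose that $y_\chi$ vanishes in $E(K_n\otimes\Q_\ell)\otimes\Fb$, and that $m=m(n)\ge2s+2$. Then, for some $\zeta$,
\begin{equation}\tag{Rel.}\label{rel}
\sum_{i=1}^r\Phi_\zeta(z_m(\delta_it))=0\qquad\text{for all }t\in\widehat K^\times .
\end{equation}
\end{prop}

\begin{proof}
The element $\tau=1+p^{m-s}\theta\in K_p^\times$ generates $G_n[p^s]$, and $\tau^j\equiv1+jp^{m-s}\theta\pmod{p^m}$. By \eqref{eq:unip}, the lattice $\tau^j\cO_{m,p}$ is spanned by $p^m\theta$ and $1+jp^{m-s}\theta$. Thus $\rho_{d,j}(z_m(t))=x_m(t\varpi_d^{-1}\tau^j)$. Take $\zeta=\chi(\tau)^{-1}$. Lemma~\ref{lem:trace} gives $\sum_j\tau^jy_n\otimes\zeta^j=0$ in $E(K_n\otimes\Q_\ell)\otimes\Fb$. Act by $t$, map to $E(W)\otimes\Fb$, and apply $\psi$.
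\end{proof}

To prove Theorem~\ref{thm:B}, it is now enough to show that \eqref{rel} forces $m\ll\log\ell$.

\begin{lem}\label{lem:qexp}
The differential $\omega_\zeta$ is nonzero on every component of $Y_{\Fb}$. If $F$ is a function on $X_0(N)_{\F_\ell}$ with expansion $c_\pi\sum_{\ell\nmid\nu}a_\nu\nu^{-1}q^\nu$, then $F_\zeta=\sum_{d,j}\zeta^jF\circ\rho_{d,j}$ is nonconstant on every component.
\end{lem}

\begin{proof}
As $E$ has no complex multiplication, we may fix a prime $\nu_1\nmid D$ which is a quadratic nonresidue modulo $p$ and has $a_{\nu_1}\ne0$. Since $\ell$ is large, it does not divide $c_\pi\nu_1a_{\nu_1}$.

The components are distinguished by the Weil pairing of $P_1$ and $P_2$. So, for a suitable primitive $p^{2s}$-th root of unity $\xi$, a given component contains all the Tate points
\[
(\mathbf G_m/q^\Z,\ \mu_{ND},\ \xi^w,\ q^{w'/p^{2s}}),\qquad ww'\equiv1\pmod{p^{2s}} .
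\]
Put $\xi_0=\xi^{p^s}$. The map $\rho_{d,j}$ sends such a point to the Tate curve with parameter $(\xi_0^{jw^2}q)^d$ and subgroup $\mu_N$. We can choose $w$ and $\nu\in\{1,\nu_1\}$ with $\zeta\xi_0^{\nu w^2}=1$. The coefficient of $q^\nu$ is then $c_\pi p^sa_\nu$ in $\omega_\zeta$ and $c_\pi p^sa_\nu/\nu$ in $F_\zeta$.
\end{proof}

\section{Local primitivity at split primes}\label{sec:split}

In this section $\ell$ splits in $K$. Each curve $\C/t\cO_m$ is then the canonical lift of its ordinary reduction. Reduction therefore preserves the groups of homomorphisms between these curves, and is injective on their $j$-invariants. The next lemma is the reduction modulo $\ell$ of the weight two formula of \cite{BDP13}.

\begin{lem}\label{lem:F}
There is a function $F$ as in Lemma~\ref{lem:qexp}, of degree $O(\ell^2)$ and with poles only at supersingular points, such that $\psi(\pi(x))=F(\bar x)$ whenever $x\in X_0(N)(W)$ is a canonical lift.
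\end{lem}

\begin{proof}
The form $(q\,d/dq)^{\ell-2}f$ modulo $\ell$ has weight $\ell(\ell-1)$. Let $F$ be $c_\pi$ times its quotient by the $\ell$-th power of the Hasse invariant.

On the ordinary locus of the formal completion of $X_0(N)_{\Z_\ell}$, let $V$ be the quotient by the canonical subgroup. It lifts Frobenius, and $V^*q=q^\ell$. The map $\pi V^2-a_\ell\pi V+\ell\pi$ to $E$ is zero modulo $\ell$. The pullback of $T$ under this map is therefore $\ell\widetilde F$ for a regular function $\widetilde F$. The formal logarithm is the identity modulo $\ell^2$ on multiples of $\ell$, and the logarithm of $\pi$ is $c_\pi\sum a_\nu q^\nu/\nu$. Hence
\[
\widetilde F\equiv c_\pi\sum_\nu\frac{a_\nu-a_\ell a_{\nu/\ell}+\ell a_{\nu/\ell^2}}{\nu}\,q^\nu=c_\pi\sum_{\ell\nmid\nu}\frac{a_\nu}{\nu}q^\nu\pmod\ell ,
\]
so $\widetilde F$ reduces to $F$. Finally, $V(x)=\Fr(x)$ for a canonical lift $x$.
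\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B} for split $\ell$]
Assume \eqref{rel}.

\emph{Step 1: a Hecke correspondence that acts as a power of Frobenius.}
Let $\lambda\mid\ell$ be the prime of $K$ given by our embedding, and write $\lambda^{h_K}=(\alpha)$. Put $e=\#(\cO_K/p^{2s})^\times$ and $e_0=\#(\cO_K/p^2)^\times$. Let $k$ be the field with $\ell^{eh_K}$ elements; it contains $\zeta$. We have $\alpha^{e_0}=x+y\theta$ with $0<|y|\le\ell^{O(1)}$, and $e/e_0=p^{4s-4}$. So $\alpha^e$ topologically generates $Z_\kappa$ for an integer $\kappa$ with $2s\le\kappa\ll\log\ell$.

Put $\beta=1+\ell Nd_Kp^\kappa\theta$ and $M=\beta\bar\beta$. Then $1<M\le\ell^{O(1)}$ and $M$ is prime to $\ell Nd_Kp$. Moreover $\cO_K/\beta$ is cyclic, and $\beta$ is prime to $\bar\beta$. Let $Y'$ be the cover of the ordinary locus of $Y_k$ that classifies a further cyclic subgroup $C'$ of order $M$. Let $U$ be the correspondence on $Y'$ given by the quotients by cyclic subgroups of order $M$ meeting $C'$ trivially. We also write $U$ for the product correspondence on $Y'^r$.

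Equip each $z_m(\delta_i)$ with the kernel of $\bar\beta$, and let $\bz\in Y'^r(\Fb)$ be the reduction of the resulting tuple. The tuple is fixed by $K^\times$, by the units away from $p$, and by $1+p^{2s}\cO_{m,p}$. Hence the Frobenius of $k$ acts on $\bz$ as $\alpha^{\pm e}\in K_p^\times$, while the quotient by the kernel of $\beta$ acts as $\beta\in K_p^\times$. The class of $\beta$ lies in $Z_\kappa$. Therefore $U\bz$ contains a conjugate of $\bz$ over $k$.

\emph{Step 2: a stable subvariety of small degree.}
Choose a very ample divisor of degree $\ell^{O(1)}$ on the compactification of $Y'$, and use the Segre embedding of the $r$-th power. For a closed subset $Z\subseteq Y'^r$, let $\deg Z$ be the sum of the degrees of the closures of its geometric irreducible components. We use three bounds.
\begin{enumerate}
\item[(a)] $\deg(Z\cap Z')\le\deg Z\cdot\deg Z'$, by B\'ezout's theorem \cite[Example 8.3.1]{Ful98}.
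\item[(b)] If $g_1,\dots,g_r$ are functions of degree $\ell^{O(1)}$ on $Y'$, the zero set of $\sum g_i(y_i)$ has degree $\ell^{O(1)}$. Indeed, this holds for its polar divisor.
\item[(c)] The set $U^{-1}Z=\{y:Uy\cap Z\ne\emptyset\}$ has degree at most $\ell^{O(1)}\deg Z$. Indeed, on the curve defining $U$, an $\ell^{O(1)}$-multiple of either pullback of our divisor exceeds the other by an ample divisor, and the projection formula applies.
\end{enumerate}
By \eqref{rel} and Lemma~\ref{lem:F}, the point $\bz$ lies in the zero set of $\sum F_\zeta(y_i)$. Let $Z^{(0)}$ be a $k$-irreducible component of that set through $\bz$. Given $Z^{(\nu)}$, Step 1 shows that $\bz\in Z^{(\nu)}\cap U^{-1}Z^{(\nu)}$. Let $Z^{(\nu+1)}$ be a $k$-irreducible component of this intersection through $\bz$. The dimension can drop at most $r$ times. We obtain a $k$-irreducible $Z\subseteq Z^{(0)}$ with
\[
\bz\in Z\subseteq U^{-1}Z,\qquad\deg Z\le\ell^{O(1)} .
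\]

\emph{Step 3: conclusion.}
Let $Z^\circ$ be a geometric component of $Z$ through $\bz$. Let $A_1,\dots,A_r$ be the elliptic curves at a geometric generic point $\eta$ of $Z^\circ$, and let $j_1,\dots,j_r$ be their $j$-invariants. There are three cases.

Suppose that some $j_i$ is constant on $Z^\circ$. Then it takes at most $\deg Z$ values on $Z$. It takes at least $p^{m-\kappa}$ values on the conjugates of $\bz$, so $m\ll\log\ell$.

Suppose that no $j_i$ is constant, and that two of the curves are isogenous. An isogeny of minimal degree between them, or its dual, is a power of Frobenius followed by a cyclic isogeny of degree $d$ prime to $\ell$. So, for some $i\neq i'$ and $b\geq0$, the pair $(j_i,j_{i'})$ maps $Z^\circ$ dominantly to the plane curve $\Psi_d(X^{\ell^b},Y)=0$, where $\Psi_d$ is the modular polynomial. This curve is reduced and irreducible, of degree at least $d\ell^b$. The inverse image in $Z^\circ$ of a general line thus has at least $d\ell^b$ components, and (a), (b) give $d\ell^b\le\ell^{O(1)}$. Specializing to $\bz$ and lifting, we find an isogeny of degree $d\ell^b$ between $\C/\delta_i\cO_m$ and $\C/\delta_{i'}\cO_m$. Lemma~\ref{lem:liouville} gives $m\ll\log\ell$.

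It remains to exclude the case where the $A_i$ are nonconstant and pairwise non-isogenous. Fix a prime $q\mid M$. Let $\mathfrak g$ be the Lie algebra of the image of the Galois group of $k(Z)$ in $\prod_i\GL(T_qA_i)$. By Igusa's theorem \cite{Igu59}, $[\mathfrak g,\mathfrak g]$ maps onto each factor $\mathfrak{sl}_2$. Suppose its image in two factors were the graph of an automorphism. As the two determinants agree, the two rational Tate modules would then be isomorphic over a finite extension. This contradicts the isogeny theorem over finitely generated fields \cite{Zar14}. So $[\mathfrak g,\mathfrak g]$ maps onto each pair of factors, and equals $\mathfrak{sl}_2^r$. The Galois image on all the $M$-adic Tate modules has an open pronilpotent subgroup. It therefore contains an open subgroup $\Sigma$ of $\SL(T_qA_1)$ acting trivially on all the other factors.

Since $Z\subseteq U^{-1}Z$, for every $\nu\geq1$ there is a point of $Z$ in $U^\nu\eta$. It is obtained by dividing each $A_i$ by a cyclic subgroup of order $M^\nu$. Its conjugates under $\Sigma$ lie in $Z$ and differ only in the first coordinate. Their number tends to infinity with $\nu$, because $\End(A_1)=\Z$. As $\sum F_\zeta(y_i)$ vanishes on $Z$, the function $F_\zeta$ has arbitrarily large fibres. This contradicts Lemma~\ref{lem:qexp}.
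\end{proof}

\section{Results on unipotent orbits}\label{sec:unipotent}

\subsection{Setup}
In this section $n$ is an arbitrary integer. Let $G=\SL_2(\Q_p)$, let $G(a)$ be its principal congruence subgroup of level $p^a$, and put $h(n)=\diag(1,p^n)$. Thus $u(t)h(n)=h(n)u(p^nt)$. For $b\in M_2(\Q_p)$, let $\|b\|$ be the largest absolute value of an entry, and put
\[
P_b(w)=b_{12}+(b_{11}-b_{22})w-b_{21}w^2,\qquad\varrho(b)=\sup_{w\in\Z_p}|P_b(w)| .
\]
As $p$ is odd, $\varrho(b)$ is the largest absolute value of a coefficient of $P_b$. This is the distance from $b$ to the scalar matrices.

Let $B$ be a definite quaternion algebra over $\Q$ with $B\otimes\Q_p=M_2(\Q_p)$. Let $R\subset B$ be a $\Z[1/p]$-order of reduced discriminant $d(R)$, and let $R^1\subset G$ be its group of norm one elements. For $x,y\in\GL_2(\Q_p)$, consider
\[
L(x,y)=\{\beta\in R:x^{-1}\beta y\in M_2(\Z_p)\},\qquad Q(\beta)=\nr(\beta)\,|\det(x^{-1}y)|^{-1}.
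\]
This is a $\Z$-lattice of rank four and covolume $d(R)/4$, on which $Q$ is positive definite and integer valued. The \emph{height} of $\beta\in R\setminus\{0\}$ is the prime-to-$p$ part of $\nr(\beta)$. On $L(x,y)$ it is at most $Q(\beta)$, with equality if $x^{-1}\beta y\in\GL_2(\Z_p)$.

\begin{de}
Let $H,\kappa\ge1$. The pair $(x,y)$ is \emph{$(H,\kappa)$-generic} if no $\beta$ of height at most $p^H$ satisfies $x^{-1}\beta y\in\Q_p^\times(1+p^\kappa M_2(\Z_p))$.
\end{de}

If $(x,y)$ is $(H,\kappa)$-generic and $g\in\GL_2(\Z_p)h(-c)$ with $c\ge0$, then $(xg,yg)$ is $(H,\kappa+c)$-generic.

\begin{prop}\label{prop:unipotent}
There are integers $C_1\le C_2\le\cdots$, depending only on $p$, with the following property. Let $a\ge1$ with $d(R)\le p^a$. Let $x_1,\dots,x_r\in\GL_2(\Q_p)$, and let $\phi_i$ be nonconstant functions from $R^1\backslash x_iG/G(a)$ to a field of characteristic different from $p$. Suppose that
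\begin{enumerate}
\item[(i)] $\sum_i\phi_i(x_iu(t))$ is constant for $t\in p^{-n}\Z_p$;
\item[(ii)] $(x_ih(n),x_jh(n))$ is $(C_ra,\kappa)$-generic for all $i\neq j$.
\end{enumerate}
Then $n\le\kappa+C_ra$.
\end{prop}

We first prove three lemmas.

\begin{lem}\label{lem:one}
If $d(R)\le p^a$, then $R^1\backslash xG/G(a)$ has $p^{O(a)}$ elements. Moreover, Proposition~\ref{prop:unipotent} holds for $r=1$.
\end{lem}

\begin{proof}
The first assertion follows from Eichler's mass formula, since $R$ contains $d(R)$ times a maximal order.

By the Jacquet--Langlands correspondence and the Ramanujan bound in weight two, $G$ acts temperedly on the functions of mean zero in $L^2(R^1\backslash xG)$. Put $g_j=\diag(p^{-j},p^j)$. By \cite{CHH88}, the matrix coefficients of $G(a)$-invariant unit vectors at $g_j^{\pm1}$ are $O(p^{3a}(1+j)p^{-j})$. Apply this to the characteristic functions of double cosets, each of which has measure at least $p^{-O(a)}$. For a suitable $j\ll a$, we find that $xg_jG(a)g_j^{-1}$ meets every double coset. This set lies in $xu(p^{-2j}\Z_p)G(a)$. So (i) with $n\ge2j$ would make $\phi_1$ constant.
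\end{proof}

\begin{lem}\label{lem:linear}
Suppose that $(xh(n),yh(n))$ is $(H,\kappa)$-generic and that $0\le\nu\le n-\kappa$. Then the pair $(xu(t)h(\nu),yu(t)h(\nu))$ is $(H,5H)$-generic for all $t\in p^{-n}\Z_p$ outside a set of relative measure $O(p^{-H/2})$.
\end{lem}

\begin{proof}
Write $t=p^{-n}w$ with $w\in\Z_p$, and call the pair $(x_w,y_w)$. After scaling by powers of $p$, we need only consider those $\beta$ of height at most $p^H$ for which $b=(xh(n))^{-1}\beta yh(n)$ has unit determinant. By hypothesis, $\varrho(b)>p^{-\kappa}$. The entries of $b_w=x_w^{-1}\beta y_w$ are polynomials of degree at most two in $w$. The upper right entry is $p^{\nu-n}P_b(w)$, so $\varrho(b_w)>1$ for some $w$.

Let $\Omega_\beta=\{w:\varrho(b_w)\le1\}$, and decompose it into maximal balls. For each such ball, the ball of $p$ times its radius contains a point with $\varrho(b_w)>1$. By Lagrange interpolation, a polynomial of degree at most two whose supremum on a ball exceeds $1$ is at most $\varepsilon$ on a subset of relative measure $O(\varepsilon^{1/2})$. Hence
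\[
\operatorname{vol}\{w:\varrho(b_w)\le p^{-5H}\}\ll p^{-5H/2}\operatorname{vol}(\Omega_\beta).
\]
If $w\in\Omega_\beta$, then $b_w\in\GL_2(\Z_p)$, so $\beta\in L(x_w,y_w)$ and $Q(\beta)\le p^H$. A lattice of rank four with minimum at least $1$ has $O(p^{2H})$ such vectors. Thus $\sum_\beta\operatorname{vol}(\Omega_\beta)\ll p^{2H}$, and the lemma follows.
\end{proof}

\begin{lem}\label{lem:returns}
Let $J\geq1$ be an integer with $d(R)\le p^J$, and let $(x,y)$ be $(16J,80J)$-generic. Then at most $18J$ elements $\gamma\in R^1$ satisfy
\[
\|x^{-1}\gamma x\|\le p^J\quad\text{and}\quad\|x^{-1}\gamma x-y^{-1}\gamma'y\|\le p^{-90J}\ \text{ for some }\gamma'\in R^1 .
\]
\end{lem}

\begin{proof}
The condition $x^{-1}\beta y\in\Z_p+p^{10J}M_2(\Z_p)$ defines a sublattice of index $p^{30J}$ in $L(x,y)$. By Minkowski's theorem it contains some $\beta\ne0$ with $Q(\beta)\le p^{16J}$. For $\gamma,\gamma'$ as in the statement, we have
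\[
\gamma\beta-\beta\gamma'\in p^{9J}L(x,y),\qquad Q(\gamma\beta-\beta\gamma')\le4Q(\beta)<p^{18J}.
\]
Hence $\gamma\beta=\beta\gamma'$. Let $b$ be a scalar multiple of $x^{-1}\beta y$ with $\|b\|=1$. It follows that the commutator $[x^{-1}\gamma x,b]$ has norm at most $p^{-90J}$.

Suppose that two such elements $\gamma_1,\gamma_2$ do not commute. Then $1,\gamma_1,\gamma_2,\gamma_1\gamma_2$ is a basis of $B$. Its Gram determinant for the form $\operatorname{trd}(\alpha\bar\alpha')$ lies in $\Z[1/p]\cap(0,16]$, so it has $p$-adic absolute value at least $1/16$. By Cramer's rule, each matrix unit is a combination of the conjugates by $x$ of these four elements, with coefficients at most $4p^{4J}\le p^{6J}$. The commutators of these conjugates with $b$ have norm at most $p^{-89J}$. So $\varrho(b)\le p^{-83J}$, contrary to genericity.

The elements $\gamma$ therefore lie in a single imaginary quadratic field. They are $p$-units of norm one. Such an element is determined, up to at most six roots of unity, by its valuation at one prime above $p$, and this valuation lies in $[-J,J]$.
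\end{proof}

\subsection{Proof of Proposition~\ref{prop:unipotent}}
We argue by induction, and let $r\ge2$. Put $H=C'a$ and $J=100rH$, where the integer $C'$ is sufficiently large in terms of $p$ and $r$. In particular, we require $H\ge C_{r-1}(3a+4)$ and $H\ge2a+3$. Define $C_r$ by $C_ra=401J$, and suppose that $n>\kappa+401J$.

Call $t\in p^{-n}\Z_p$ \emph{good} if, for all $i\ne j$ and $0\le\nu\le400J$, the pair $(x_iu(t)h(\nu),x_ju(t)h(\nu))$ is both $(H,5H)$-generic and $(16J,80J)$-generic. By Lemma~\ref{lem:linear}, the good points have relative measure at least $1/2$.

For $20H\le e\le400J$, let $I_e=\{\varepsilon\in G(20H):\varepsilon_{21}\in p^e\Z_p\}$. The group $I_{e+1}$ is normal of index $p$ in $I_e$. For $t,t'\in p^{-n}\Z_p$, write $t\sim_et'$ if there are $\gamma_i\in R^1$ and $\varepsilon_i\in I_e$ with
\begin{equation}\label{eq:return}
\gamma_ix_iu(t')=x_iu(t)\varepsilon_i\qquad(1\le i\le r).
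\end{equation}
In this situation we put $\eta_i=\varepsilon_i\varepsilon_r^{-1}$.

\emph{Step 1: if $t$ is good, then}
\begin{equation}\label{eq:noshear}
\|h(e)^{-1}\eta_ih(e)-1\|\le p^{-e/4}\qquad\text{for all }i .
\end{equation}
Put $S(\nu)=\max_i\sup_{|w|\le p^\nu}|P_{\eta_i}(w)|$. Suppose first that $S(\lfloor2e/3\rfloor)\le p^a$. Reading off the coefficients of $P_{\eta_i}$ gives $\varrho(h(e)^{-1}\eta_ih(e))\le p^{a+2-e/3}\le p^{-e/4}$. This matrix has determinant $1$ and diagonal entries congruent to $1$ modulo $p$, so \eqref{eq:noshear} follows.

Otherwise, let $\nu\le2e/3$ be the least integer with $S(\nu)>p^a$. We derive a contradiction. We have $S(\nu)\le p^{a+2}$, and $\nu>10H$ because $\eta_i\in G(20H)$. Choose $w_0$ with $|w_0|\le p^\nu$ at which $S(\nu)$ is attained, and put $b_i=P_{\eta_i}(w_0)$. Note that $b_r=0$.

For $\varepsilon\in I_e$ and $|w|\le p^\nu$, the number $c=\varepsilon_{21}w+\varepsilon_{22}$ lies in $1+p^{2a+2}\Z_p$, and
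\begin{equation}\label{eq:shear}
\varepsilon u(w)=u\bigl(w+P_\varepsilon(w)/c\bigr)\begin{pmatrix}c^{-1}&0\\\varepsilon_{21}&c\end{pmatrix}\in u\bigl(w+P_\varepsilon(w)/c\bigr)G(a).
\end{equation}
Put $n'=\nu-2a-2$ and let $w\in w_0+p^{-n'}\Z_p$. Then $P_{\eta_i}(w)\equiv b_i\pmod{p^a}$. By \eqref{eq:shear}, we have $\varepsilon_r^{-1}u(w)\in u(w')G(a)$ for some $w'$ with $|w'|\le p^\nu$. Using \eqref{eq:return}, and \eqref{eq:shear} for $\eta_i$, we get
\[
\phi_i(x_iu(t'+w'))=\phi_i(x_iu(t)\eta_iu(w))=\phi_i(x_iu(t+w+b_i)).
\]
Define $\phi_i'(g)=\phi_i(gu(b_i))-\phi_i(g)$. This function is right invariant under $G(3a+4)$. Subtracting hypothesis (i) at $t+w$ from hypothesis (i) at $t'+w'$ gives
\[
\sum_{i<r}\phi_i'(x_iu(t+w))=0\qquad\text{for }w\in w_0+p^{-n'}\Z_p .
\]

Take $i$ with $|b_i|>p^a$. We claim that $\phi'_i$ is nonconstant. A constant value would be killed by a power of $p$, since $u(p^{2a+2}b_i)\in G(a)$, so it would be zero. Then $\phi_i$ would be invariant under the group generated by $G(a)$ and $u(b_i)$. This open subgroup contains a hyperbolic element, of trace $2+p^ab_i$. It therefore contains the two unipotent groups contracted by that element and by its inverse, and these generate $G$. So $\phi_i$ would be constant, and the claim is proved.

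Discard the constant $\phi'_i$. Since $t$ is good, the elements
\[
x_iu(t+w_0)h(n')=x_iu(t)h(\nu)\cdot u(p^\nu w_0)h(-2a-2)
\]
are pairwise $(H,5H+2a+2)$-generic. The induction hypothesis gives $n'\le6H+2a+2$, hence $\nu\le8H$. This contradiction proves \eqref{eq:noshear}.

\emph{Step 2: counting.}
Let $\mathcal N(e)$ be the number of $\sim_e$-classes containing a good point. By Lemma~\ref{lem:one},
\[
\mathcal N(20H)\le p^{r(60H+O(a))}\le p^{4J/5}.
\]
If $t$ is good, \eqref{eq:noshear} shows that $\eta_i\in I_{e+1}$. The $\sim_{e+1}$-class of a point $t'\sim_et$ is then determined by $\varepsilon_r$ modulo $I_{e+1}$. So $\mathcal N(e+1)\le p\,\mathcal N(e)$.

Now take $e=400J$, so that $\mathcal N(e)\le p^{e+4J/5}$. Some coset of $p^{-e-J}\Z_p$ contains at least $p^{e+J}/2$ good points that are distinct modulo $\Z_p$. At least $p^{J/5}/2$ of them lie in one $\sim_e$-class. Fix one of these, $t$, and let $t'$ run through all of them. The elements $\gamma_1$ given by \eqref{eq:return} are distinct, since $\gamma_1$ determines $t'$ modulo $\Z_p$. With $y_i=x_iu(t)h(e)$, we have
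\[
y_i^{-1}\gamma_iy_i=h(e)^{-1}\varepsilon_ih(e)\cdot u(p^e(t-t')).
\]
These matrices have norm at most $p^J$. By \eqref{eq:noshear}, those for $i=1$ and $i=r$ differ by at most $p^{-99J}$. Lemma~\ref{lem:returns} gives $p^{J/5}/2\le18J$, which is false because $J\ge1000$.\qed

\subsection{Application to torus orbits}
Suppose now that $K\subset B$ and $\cO_K\subset R$, and that $K_p\subset M_2(\Q_p)$ is the regular representation in the basis $(\theta,1)$. Put $g_m=\diag(p^m,1)$. Let $\delta_1,\dots,\delta_r$ be as in \S\ref{sec:heegner}.

\begin{cor}\label{cor:torus}
Let $a\geq1$ with $d(R)\le p^a$, and let $\ell\neq p$. Let $\phi_1,\dots,\phi_r$ be $\Fb$-valued functions on $R^1\backslash\GL_2(\Q_p)/(1+p^aM_2(\Z_p))$ such that
\[
\sum_i\phi_i(\delta_{i,p}tg_m)=0\qquad\text{for all }t\in\cO_{K,p}^\times .
\]
If $\phi_1$ is nonconstant on $t_0g_mG$ for some $t_0\in\cO_{K,p}^\times$, then $m\ll a$, with a constant depending only on $K$ and $p$.
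\end{cor}

\begin{proof}
Put $H=C_ra$ and let $i\ne j$. We first show that $(\delta_{i,p},\delta_{j,p})$ is $(H,\kappa)$-generic for some $\kappa\ll H$. If it is not $(H,\kappa)$-generic, there are $\beta\in L(1,1)$ and $z\in\Z_p^\times$ with
\[
\nr(\beta)\le p^H,\qquad\beta\equiv z\delta_{i,p}\delta_{j,p}^{-1}\pmod{p^\kappa}.
\]
The element $\beta\theta-\theta\beta$ lies in $p^\kappa L(1,1)$ and has norm $O(p^H)$. So either $\kappa\ll H$, or $\beta\in\cO_K$. In the second case, the lattice $\beta\delta_j\delta_i^{-1}\cO_\kappa$ agrees with $\cO_\kappa$ at $p$. A fixed integer multiple of it is then an integral ideal of index $O(p^H)$, and Lemma~\ref{lem:liouville} gives $\kappa\ll H$ again.

Put $x_i=\delta_{i,p}t_0g_m$ and $n=m-a$. By \eqref{eq:unip}, $\sum\phi_i(x_iu(b))=0$ for $b\in p^{-n}\Z_p$. The elements $x_ih(n)=p^m\delta_{i,p}t_0h(-a)$ are pairwise $(H,\kappa+a)$-generic. Discard those $\phi_i$ that are constant on $x_iG$, and apply Proposition~\ref{prop:unipotent}.
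\end{proof}

\section{Local primitivity at inert primes}\label{sec:inert}

In this section $\ell$ is inert in $K$. Let $A_0/W$ be a model of $\C/\cO_K$ with good reduction $\bar A_0$. The algebra $B=\End(\bar A_0)\otimes\Q$ contains $K$ and is ramified exactly at $\ell$ and $\infty$. For $q\ne\ell$, the Tate module identifies $B_q$ with $\End_{\Q_q}(K_q)$. Let $\cO_{B_\ell}$ be the maximal order of $B_\ell$. Define an order $R_0\subset B$ as follows: for $q\neq\ell$, the ring $R_{0,q}$ is the stabilizer of both $\cO_{K,q}$ and $(\fn\fd)_q^{-1}$, and
\[
R_{0,\ell}=\cO_{K,\ell}+\ell\cO_{B_\ell}.
\]
By Gross \cite[Proposition 3.3]{Gro86}, $R_{0,\ell}$ is the endomorphism ring of $A_0[\ell^\infty]$ over $W/\ell^2$. Its unit group has index $\ell^2$ in $\cO_{B_\ell}^\times$, and the reduced norm maps it onto $\Z_\ell^\times$.

To each $g\in\widehat B^\times$ with $g_\ell\in\cO_{B_\ell}^\times$ we attach a point $z(g)\in Y(W)$. By the Serre--Tate theorem, there is a lift of $\bar A_0$ whose $\ell$-divisible group is $A_0[\ell^\infty]$, with special fibre identified with $\bar A_0[\ell^\infty]$ through $g_\ell$. In its prime-to-$\ell$ isogeny class, take the curve with Tate modules $g_q\cO_{K,q}$. Equip it with the subgroup given by the lattices $g_q(\fn\fd)_q^{-1}$ and with the basis $p^{-2s}g_p(\theta)$, $p^{-2s}g_p(1)$. By construction:
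\begin{itemize}
\item $z(\gamma g)=z(g)$ for $\gamma\in B^\times\cap\cO_{B_\ell}^\times$, and $z(tg_m)=z_m(t)$ for $t\in\widehat K^\times$ with $t_\ell=1$;
\item $z(g)$ modulo $\ell^2$ is right invariant under $(1+p^{2s}M_2(\Z_p))\prod_{q\ne p}R_{0,q}^\times$;
\item if only $g_\ell$ varies, through the elements of norm one, then $z(g)$ is constant modulo $\ell$ and takes $\ell^2$ values modulo $\ell^2$.
\end{itemize}

\begin{lem}\label{lem:nonconstant}
The function $\Phi_\zeta\circ z$ is nonconstant on $g_mG$.
\end{lem}

\begin{proof}
By strong approximation and the invariance above, the function takes the same values on $g_mG$ as on $g_m\widehat B^1$, where $\widehat B^1$ is the group of finite ideles of norm one. By Deuring's theory, the reductions of the points $z(g)$, $g\in g_m\widehat B^1$, are all the supersingular points on one component of $Y_{\Fb}$. Let $b$ be the degree of the Hodge bundle on the compactification of that component. It has $(\ell-1)b$ supersingular points, whereas a nonzero regular differential has fewer than $2b$ zeros. Define $\zeta'$ by $\zeta'^{\,\ell^2}=\zeta$. By Lemma~\ref{lem:qexp}, $\omega_{\zeta'}$ is nonzero at one of these supersingular points.

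Fix a local parameter there, and let $c_{d,j}\in\Fb$ be the value of $(\pi\circ\rho_{d,j})^*\omega$. Moving a lift of the point by $\ell v$ modulo $\ell^2$ changes $\Phi_\zeta$ by
\[
\sum_{d,j}\zeta^j\bigl((c_{d,j}v)^{\ell^2}-a_\ell(c_{d,j}v)^\ell\bigr).
\]
The coefficient of $v^{\ell^2}$ is $(\sum\zeta'^{\,j}c_{d,j})^{\ell^2}\ne0$. This polynomial is thus the $\ell$-th power of a polynomial of degree $\ell$, and has at most $\ell$ roots. Since $\ell^2$ lifts modulo $\ell^2$ occur among the $z(g)$, the function is nonconstant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B} for inert $\ell$]
Assume \eqref{rel}. As $\ell$ is large, $\delta_{i,\ell}=1$ for all $i$. Let $R$ be the $\Z[1/p]$-order with $R_q=\bigcap_i\delta_{i,q}R_{0,q}\delta_{i,q}^{-1}$ for $q\ne p$. It contains $\cO_K$, and $d(R)\ll\ell^3$. Let $\delta_i^{(p)}$ be the prime-to-$p$ part of $\delta_i$. The functions
\[
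\phi_i(x)=\Phi_\zeta\bigl(z(\delta_i^{(p)}x)\bigr),\qquad x\in\GL_2(\Q_p),
\]
are left invariant under $R^1$. Choose $a\ll\log\ell$ with $a\ge2s$ and $p^a\ge d(R)$. By \eqref{rel} and Lemma~\ref{lem:nonconstant}, Corollary~\ref{cor:torus} applies and gives $m\ll\log\ell$.
\end{proof}

\section{Vanishing of Shafarevich--Tate groups}\label{sec:sha}

Let $\ell$ be large. By Serre's open image theorem, $\Gal(\Q(E[\ell])/\Q)=\GL_2(\F_\ell)$. The extension $K_n/\Q$ is solvable and unramified at $\ell$, so the same holds over $K_n$. In particular $E(K_n)[\ell]=0$. Theorem~\ref{thm:B} for a single $\ell$ therefore shows that $n_0$ exists.

For $n\geq1$, we say that $\ell$ is \emph{imprimitive at level $n$} if $y_\chi=0$ in $E(K_n)\otimes\Fb$ for some faithful $\chi$. The \emph{new part} of a $\Z_\ell[G_n]$-module is the direct summand killed by the trace of $\Gal(K_n/K_{n-1})$.

\subsection{Kolyvagin's descent}
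The next result is essentially due to Bertolini--Darmon \cite{BD90}. We include the proof because we need a condition on $\ell$ that is independent of $n$.

\begin{prop}\label{prop:descent}
If $\ell$ is large and is not imprimitive at level $n$, then the new part of $\Sha(E/K_n)[\ell^\infty]$ is zero. The new part of $E(K_n)\otimes\Z_\ell$ is free of rank $p^n-p^{n-1}$ over $\Z_\ell$, and is generated over $\Z_\ell[G_n]$ by the projection of $y_n$.
\end{prop}

\begin{proof}
Put $S=\Sel_\ell(E/K_n)$, and let $S^\chi$ be the $\chi$-eigenspace of $S\otimes\Fb$. For faithful $\chi$ it contains $y_\chi\neq0$. By the descent sequence and Nakayama's lemma, it suffices to prove that $\dim S^{\chi^{-1}}\le1$ for each faithful $\chi$.

Let $\iota$ be complex conjugation. Let $q\nmid\ell pNd_K$ be a prime whose Frobenius on $K(E[\ell])$ is conjugate to $\iota$. It splits completely in $K_n/K$. The modules
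\[
M_{\rm f}=\bigoplus_{w\mid q}E(K_{n,w})/\ell,\qquad M_{\rm s}=\bigoplus_{w\mid q}H^1(K_{n,w},E)[\ell]
\]
are free of rank two over $\F_\ell[G_n]$, and are dual under the Tate pairing. Kolyvagin's derivative of the Heegner point of conductor $qp^{m(n)}$, corestricted to $K_n$, is a class $c(q)\in H^1(K_n,E[\ell])$ with the following properties (\cite[\S\S4--6]{Gro91}, \cite{BD90}). It satisfies the Selmer conditions away from $q$, because $\ell$ is prime to the orders of the geometric component groups of $E$. Its image in $M_{\rm s}$ corresponds to $\loc_q(y_n)$ under a $G_n$-equivariant isomorphism $M_{\rm f}\simeq M_{\rm s}$. By global reciprocity, if $\loc_q(y_\chi)\ne0$, then $\loc_q(S^{\chi^{-1}})$ has dimension at most one.

Suppose that $c_1=\iota y_\chi$ and $c_2$ are independent elements of $S^{\chi^{-1}}$. The extension of $K_n(E[\ell])$ cut out by $S$ has Galois group $\Hom(S,E[\ell])$, as in \cite[Proposition 9.3]{Gro91}. Complex conjugation interchanges the distinct eigenspaces $S^\chi$ and $S^{\chi^{-1}}$. So $g\mapsto\det(g(c_1),g(c_2))$ is a nonzero quadratic polynomial on the space of $\iota$-equivariant maps $g\colon S\to E[\ell]$. As $\ell>2$, it is nonzero at some $g$ defined over $\F_\ell$. Choose $q$ with Frobenius $\iota g$. Localization at a suitable $w\mid q$ is evaluation at $(\iota g)^2=2g$. Hence $\loc_q(c_1)$ and $\loc_q(c_2)$ are independent. In particular $\loc_q(y_\chi)\ne0$, and this contradicts the preceding paragraph.
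\end{proof}

\subsection{Counting the imprimitive primes}

\begin{lem}\label{lem:height}
Let $n>n_0$ and $s\ge1$. The product of the large primes $\ell$ with $s(\ell)=s$ that are imprimitive at level $n$ is at most $\exp\bigl(O(p^s(s+\log n))\bigr)$.
\end{lem}

\begin{proof}
Let $\tau$ generate $G_n[p^s]$, and let $p^b$ be its order. Put $w=(\tau^{p^{b-1}}-1)y_n$. This point is killed by the $p^b$-th cyclotomic polynomial in $\tau$, and it has infinite order because $n>n_0$. So $\Lambda=\Z[\tau]w$ is isomorphic to $\Z[\mu_{p^b}]$, with basis $w,\tau w,\dots,\tau^{d-1}w$, where $d=p^b-p^{b-1}$. Let $\Lambda'$ be its saturation in $E(K_n)$ modulo torsion.

Let $\ell$ be one of the primes in question. By Lemma~\ref{lem:trace}, the element $\sum_j\tau^jw\otimes\zeta^j$ vanishes in $E(K_n)\otimes\Fb$ for some $\zeta$ of order $p^b$. It does not vanish in $\Lambda\otimes\Fb$. Hence $\ell$ divides $[\Lambda':\Lambda]$.

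We bound this index using the absolute N\'eron--Tate height $\hat h$. The curve $\C/\cO_m$ is $p^m$-isogenous to $\C/\cO_K$. Its Faltings height, and so the height of its $j$-invariant, is therefore $O(m+1)$. Thus $\hat h(w)\ll n$, and Hadamard's inequality gives $\operatorname{covol}(\Lambda)\le O(n)^{d/2}$. By Silverman's theorem \cite{Sil04}, there is a $c>0$ such that $\hat h(P)\ge c$ for all nontorsion $P\in E(K^{\rm ab})$. Minkowski's theorem then gives $\operatorname{covol}(\Lambda')\ge(c/d)^{d/2}$. So $[\Lambda':\Lambda]\le O(dn)^{d/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\cE$ consist of the primes that are not large and of those that are imprimitive at some level $n>n_0$. For $\ell\ne p$, the $\ell$-primary Selmer and Shafarevich--Tate groups over $K_n$ are the direct sums of those over $K_{n-1}$ and their new parts. The same holds for $E(K_n)\otimes\Z_\ell$. Assertions (1)--(3) follow from Proposition~\ref{prop:descent} by induction on $n$.

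Let $\ell\in\cE$ be large, and put $s=s(\ell)$. By Theorem~\ref{thm:B}, it is imprimitive at a level $n\ll\log\ell$. Lemma~\ref{lem:height} gives $\log\ell\ll p^s(s+\log\log\ell)$, which implies (ii).

For (i), it suffices to count the large $\ell\in\cE$ with $X^{1/2}<\ell\le X$. Put $X_1=X^{1/2}/\log X$. The primes with $p^{s(\ell)}>X_1$ lie in $p-1$ residue classes modulo the least power of $p$ exceeding $X_1$. By the Brun--Titchmarsh inequality, their number is $O(X/(X_1\log X))=O(X^{1/2})$. Each remaining prime is imprimitive at a level $n\ll\log X$. By Lemma~\ref{lem:height}, a pair $(n,s)$ with $p^s\le X_1$ accounts for $O(p^s)$ primes exceeding $X^{1/2}$. Summing over $n$ and $s$ gives $O(X_1\log X)=O(X^{1/2})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Here $n_0=0$. By Kolyvagin's theorem, $\Sha(E/K)$ and $E(K)/\Z y_0$ are finite. Add the prime factors of their orders to $\cE$. The first two assertions now follow from Theorem~\ref{thm:A}.

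For the last one, put $\Omega=\int_{E(\C)}|\omega\wedge\bar\omega|$. View each character $\chi$ of $G_n$ as a faithful character of some $G_i$. By \cite[Theorem 1.1]{CST14}, $L'(E/K,\chi,1)$ is the product of $\Omega|d_K|^{-1/2}\hat h(y_\chi)$ and a rational number that is a unit at all large primes. For $1\le i\le n$, let $\tau_i$ generate $\Gal(K_i/K_{i-1})$. The orthogonal sum
\[
\Z y_0\oplus\bigoplus_{i=1}^n\Z[G_i](\tau_i-1)y_i
\]
has index prime to $\ell$ in $E(K_n)$, by Proposition~\ref{prop:descent}. Its regulator is a power of $p$ times $\prod_\chi\hat h(y_\chi)$. Also, $|d_{K_n}|$ is a power of $p$ times $|d_K|^{p^n}$. The leading coefficient of $L(E/K_n,s)$ at $s=1$, divided by $\Omega^{p^n}|d_{K_n}|^{-1/2}\operatorname{Reg}(E/K_n)$, is therefore a rational $\ell$-adic unit. This is the predicted value, since $\Sha(E/K_n)[\ell^\infty]=0$ and $\ell$ divides neither the Tamagawa numbers nor the order of the torsion subgroup.
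\end{proof}

\appendix

\section{Central values: the case of root number $+1$}\label{app}

\subsection{Summary of results}
In this appendix, $f$ is a newform of even weight $k\ge2$ on $\Gamma_0(N)$, and implied constants may depend on $f$. We assume that $(N,d_K)=1$ and $p\nmid2Nd_K$. Write $N=N^+N^-$, where $N^-$ is the part supported on the primes inert in $K$. In place of \eqref{heeg}, we assume:
\begin{equation}\tag{Def.}\label{def}
N^-\text{ is a squarefree product of an odd number of primes.}
\end{equation}

Let $B\supset K$ be the definite quaternion algebra of discriminant $N^-$, and let $R_0\supset\cO_K$ be an Eichler order of level $N^+$. Identify $R_{0,p}$ with $\End(\cO_{K,p})=M_2(\Z_p)$. Let $V$ be the representation $\operatorname{Sym}^{k-2}\otimes\nr^{1-k/2}$ of $B^\times$ over a sufficiently large number field $\fF$, and let $v^*\ne0$ be a $K^\times$-invariant linear form on $V$. Fix a nonzero Jacquet--Langlands transfer $\Theta\colon\widehat B^\times\to V$ of $f$. It satisfies $\Theta(\gamma gx)=\gamma\Theta(g)$ for $\gamma\in B^\times$ and $x\in\widehat\Q^\times\widehat R_0^\times$. For a faithful character $\chi\colon G_n\to\overline\Q^\times$ and $m=m(n)$, put
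\[
\cL(f,\chi)=\sum_{t\in\Pic(\cO_m)}\chi(t)^{-1}\,v^*\Theta(tg_m).
\]
This is the toric period whose square gives the algebraic part of $L(f/K,\chi,k/2)$ in Waldspurger's formula. Its non-vanishing modulo a fixed prime is studied in \cite{Vat03,CH18}.

\begin{mainThm}\label{thm:C}
Assume \eqref{def}. There are an integer $n_1$ and a set of primes $\cE$, with $O(X^{1/2})$ elements up to $X$, such that for all $\ell\notin\cE$ and $n>n_1$:
\begin{enumerate}
\item[(I)] for each faithful character $\chi$ of $G_n$, the number $\cL(f,\chi)$ is a unit at every prime above $\ell$;
\item[(II)] if $f$ corresponds to a non-CM elliptic curve $E/\Q$, then $\Sel_{\ell^\infty}(E/K_{n_1})\to\Sel_{\ell^\infty}(E/K_n)$ is an isomorphism.
\end{enumerate}
\end{mainThm}

\subsection{Proof of Theorem~\ref{thm:C}}
Put $\Theta'(g)=\sum_{d\mid D}\Theta(g\varpi_d)$ and $\vartheta=v^*\Theta'$. Let $X_m\subset\GL_2(\Q_p)$ be the set of elements whose determinant has valuation $m$.

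\begin{lem}\label{lem:def}
For $m=0$ and for $m=1$, there is an $x\in X_m$ with $\vartheta(xu(1/p))\ne\vartheta(x)$.
\end{lem}

\begin{proof}
Otherwise $\vartheta$ is right $G$-invariant on $X_m$. For $k=2$ the same is then true of $\Theta'$. For $k>2$, the function $\gamma\mapsto v^*(\gamma\Theta'(x))$ is constant on a $p$-arithmetic group of norm one elements. That group is Zariski dense and $V$ is irreducible and nontrivial, so $\Theta'=0$ on $X_m$. In both cases, strong approximation shows that $\Theta'$ is right $G$-invariant on $\widehat B^\times$, because its level is an Eichler order. The local component of $f$ at $p$ is infinite dimensional, so $\Theta'=0$.

On the other hand, $\Theta'$ is obtained by applying $1+\varpi_q$ to the spherical vector at each $q\mid D$. A spherical vector killed by $1+\varpi_q$ would be fixed by two different maximal compact subgroups, hence by $\SL_2(\Q_q)$. So $\Theta'\ne0$.
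\end{proof}

Let $\ell$ be large, and let $\lambda\mid\ell$ be a prime of $\overline\Q$. Let $p^s$ be the number of $p$-power roots of unity in the residue field of $\fF(\mu_p)$ at $\lambda$. Then $0\le s-s(\ell)\ll1$. Suppose that $\cL(f,\chi)\equiv0\pmod\lambda$. The proof of Lemma~\ref{lem:trace} shows that
\begin{equation}\label{eq:short}
\text{the partial sum of $\cL(f,\chi)$ over each coset of $G_n[p^s]$ vanishes modulo $\lambda$.}
\end{equation}

We claim that $n\ll\log\ell$. We may assume $m\ge2s+2$. As in Proposition~\ref{prop:relation}, there is a $\zeta$ of order $p^s$ such that the functions
\[
\phi_i(x)=\sum_{j\bmod p^s}\zeta^j\,\vartheta\bigl(\delta_i^{(p)}xu(j/p^s)\bigr)\bmod\lambda
\]
satisfy $\sum_i\phi_i(\delta_{i,p}tg_m)=0$ for all $t\in\cO_{K,p}^\times$. They are right invariant under $1+p^{2s}M_2(\Z_p)$. Let $R$ be the intersection of the adelic conjugates of $(\cO_K+\ell R_0)[1/p]$ by the elements $\delta_i\varpi_d$. It contains $\cO_K$, and $d(R)\ll\ell^2$. The group $R^1$ fixes $v^*$ modulo $\lambda$, so the $\phi_i$ are left invariant under it.

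Since $p\nmid d_K$, the sets $tg_mG$ cover $X_m$. Suppose that $\phi_1$ is constant on each of them. As $\phi_1(xu(1/p^s))=\zeta^{-1}\phi_1(x)$, it then vanishes on $X_m$. Translating by diagonal matrices in $\GL_2(\Z_p)$, we get the same vanishing for every $\zeta$ of order $p^s$. Summing over these $\zeta$ gives
\[
p\,\vartheta(x)\equiv\sum_{j\bmod p}\vartheta(xu(j/p))\pmod\lambda\qquad(x\in X_m).
\]
So $\vartheta$ is invariant under $u(1/p)$ modulo $\lambda$ on $X_m$, hence on $X_0$ or $X_1$. For large $\ell$ this contradicts Lemma~\ref{lem:def}. Corollary~\ref{cor:torus} now proves the claim. Applying it to a single $\ell$, we find an $n_1$ such that $\cL(f,\chi)\ne0$ whenever $n>n_1$.

Next we count. Write $tg_m=\gamma g'x$, with $g'$ in a fixed finite set and $x\in\widehat R_0^\times$. After changing $t$ by an element of $K^\times$, we may assume that $\gamma\in B^\times$ lies in a fixed lattice and that $p^{-m}\nr(\gamma)$ lies in a fixed finite set. As $B$ is definite, the numbers $v^*\Theta(tg_m)$ thus have bounded conjugates and a common denominator $O(p^{km})$.

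Fix $n>n_1$ and $s$. The restrictions to $G_n[p^s]$ of the faithful characters fall into $O(1)$ Galois orbits over $\fF$. For each orbit, choose a nonzero partial sum as in \eqref{eq:short}, and multiply it by a root of unity so that it lies in $\fF(\mu_{p^s})$. The numerator of its norm to $\Q$ is at most $\exp(O(p^sn))$. Every large prime $\ell$ that violates (I) with these values of $n$ and $s$ divides one of these numerators. For $n\ll\log X$, there are therefore $O(p^s)$ such primes exceeding $X^{1/2}$. The count in the proof of Theorem~\ref{thm:A} now gives (I).

For (II) we use the theorem of Longo--Vigni \cite[Theorem 1.2 and Assumption 4.1]{LV10}. In our setting it states that the $\chi$-component of $\Sel_\ell(E/H_m)$ at $\lambda$ vanishes, provided that $\ell$ is large, $\cL(f,\chi)$ is a unit at $\lambda$, and $E(H_{m,w})[\ell]=0$ for all $w\mid N$. Suppose that the last condition fails at a place above $q\mid N$, for a large $\ell$. Then $q$ is a prime of multiplicative reduction, and $\ell$ divides $q^{2[H_m:\Q]}-1$. It follows that $\ell$ divides $q^{4\#\Delta\cdot p^{s(\ell)}}-1$. This excludes $O(p^s)$ primes with $s(\ell)=s$, so by the same count we may add all such primes to $\cE$. For the remaining $\ell$, the new part of $\Sel_{\ell^\infty}(E/K_n)$ is zero for every $n>n_1$, which proves (II).\qed

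\end{document}
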